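\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{examp}{Example}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\con}{^{\smallfrown}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\SB}{\mathbf{\Sigma}}
\newcommand{\PB}{\mathbf{\Pi}}
\newcommand{\bt}{\mathbb{N}^{<\mathbb{N}}}
\newcommand{\ct}{2^{<\mathbb{N}}}
\newcommand{\sg}{\sigma}
\newcommand{\cconv}{\overline{\mathrm{conv}}}

\begin{document}

\title[Weak Asplund spaces and separable compacta]{Weak Asplund spaces and
separable compact subsets of the first Baire class}
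\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the dual of a separable Banach space or, more generally, a Banach
space isomorphic to an analytic subspace of $\ell_\infty$. We prove that $E$ is
weak Asplund if and only if it has an equivalent G\^{a}teaux smooth norm, if and
only if it has an equivalent norm whose dual is strictly convex. For a separable
Rosenthal compact $\kk$, the space $C(\kk)$ has these properties exactly when
$\kk$ is fragmentable, and exactly when every closed subset of $\kk\times 2^\nn$
has a dense completely metrizable subspace. We also show that the separable
Banach spaces with weak Asplund dual form a $\PB^1_1$-complete class. The proofs
combine a coding of the means on $\nn$ with a dichotomy for analytic hypergraphs.
\end{abstract}

\maketitle


\section{Introduction}

A compact space is called a Rosenthal compact if it can be realized as a
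pointwise compact set of Baire-1 functions on a Polish space. The theory of these
spaces, founded in \cite{Ro2} and \cite{BFT}, grew out of the study of duals of
separable Banach spaces: if $X$ is separable and does not contain $\ell_1$, then
the dual ball of $X^*$ is a separable Rosenthal compact \cite{OR}.
S. Todor\v{c}evi\'{c} \cite{To} proved that every Rosenthal compact has a dense
metrizable subspace. The split interval shows that there need not be a dense
\textit{completely} metrizable one. As M. \v{C}oban and P. Kenderov \cite{CK}
discovered, this defect is reflected in the differentiability of convex
functions.

A Banach space $E$ is \textit{weak Asplund} if every continuous convex function
on an open convex subset of $E$ is G\^{a}teaux differentiable on a comeager
subset of its domain. To describe these spaces is an old problem. R. R. Phelps
\cite{Ph} singled it out in 1978 as the central one of the subject (see also
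\cite{LP} and the monograph \cite{Fa}). The basic sufficient conditions are
\begin{equation}\label{chain}
\begin{split}
E^* \text{ has a strictly convex dual norm} & \Rightarrow
E \text{ has a G\^{a}teaux smooth norm} \\
& \Rightarrow (B_{E^*},w^*) \text{ is fragmentable} \\
& \Rightarrow E \text{ is weak Asplund},
\end{split}
\end{equation}
where all norms are understood to be equivalent to the given ones. That the first
condition implies the last is due to E. Asplund \cite{As}. That the second does
is due to D. Preiss, R. R. Phelps and I. Namioka \cite{PPN}. For the role of
fragmentability see the work of N. Ribarska \cite{Ri1,Ri2}.

In general these conditions are far from necessary. M. Talagrand \cite{Ta} found
an Asplund space whose dual has no strictly convex dual norm, and R. Haydon
\cite{Ha} found one with no G\^{a}teaux smooth norm. Under additional axioms
there are weak Asplund spaces whose dual ball is not fragmentable \cite{KMS},
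or not even in Stegall's class \cite{Ka2}.

All these examples are built from $\omega_1$ or from special sets of reals.
Separable Rosenthal compacta, on the other hand, are definable objects. This is
the point of view of P. Dodos \cite{Do}, who used a theorem of G. Debs \cite{De}
to code their points by a Borel set. The corresponding class of Banach spaces was
introduced by G. Godefroy and M. Talagrand \cite{GT}. A Banach space is
\textit{representable} if it is isomorphic to a subspace of $\ell_\infty$ which
is analytic as a subset of $\rr^\nn$. The dual of every separable Banach space is
representable, and so is $C(\kk)$ for every separable Rosenthal compact $\kk$
\cite{Go}. Our main result is that for these spaces all the implications in
(\ref{chain}) can be reversed.
\bigskip

\noindent \textbf{Theorem A.} \textit{Let $E$ be a representable Banach space,
for instance the dual of a separable space. Then the following are equivalent.
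\begin{enumerate}
\item[(1)] $E$ is weak Asplund.
\item[(2)] Every equivalent norm on $E$ is G\^{a}teaux differentiable on a
non-meager set.
\item[(3)] $(B_{E^*},w^*)$ is fragmentable.
\item[(4)] $E$ has an equivalent G\^{a}teaux smooth norm.
\item[(5)] $E$ has an equivalent norm whose dual norm is strictly convex.
\end{enumerate} }
\bigskip

\noindent Thus a representable space either has a norm which is differentiable at
every non-zero point, or has one which is differentiable only on a meager set.
Analyticity cannot be omitted, since there is a separable scattered compact space
$K$ for which $C(K)$, an Asplund subspace of $\ell_\infty$, fails (5) (see
\cite[Example 3.6]{LSS}).

The closest earlier results derive (5) from covering or separation properties of
the weak* topology which are strictly stronger than fragmentability. They are due
to M. Raja \cite{Ra}, to R. J. Smith \cite{Sm1,Sm2}, and to J. Orihuela, Smith
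and S. Troyanski \cite{OST}. In Theorem A the norm is obtained from generic
differentiability and definability alone.

For compact spaces we obtain an internal criterion, which should be compared with
the theorem of Todor\v{c}evi\'{c} quoted above.
\bigskip

\noindent \textbf{Theorem B.} \textit{Let $\kk$ be a separable Rosenthal compact.
Then the following are equivalent.
\begin{enumerate}
\item[(1)] Every closed subset of $\kk\times 2^\nn$ has a dense completely
metrizable subspace.
\item[(2)] $\kk$ belongs to Stegall's class.
\item[(3)] $\kk$ is fragmentable.
\item[(4)] $C(\kk)$ is weak Asplund.
\item[(5)] $C(\kk)$ has an equivalent G\^{a}teaux smooth norm.
\item[(6)] $C(\kk)$ has an equivalent norm whose dual norm is strictly convex.
\end{enumerate} }
\bigskip

\noindent By a result of O. Kalenda \cite{Ka1}, it is consistent that (2) does not
imply (3) for continuous images of the split interval.

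Much more is known about smooth spaces than about weak Asplund spaces, and
Theorem A transfers this knowledge. We record some instances.
\bigskip

\noindent \textbf{Corollary C.} \textit{Let $E$ be a representable weak Asplund
space. Then every closed subspace of $E$ is weak Asplund, and so is the product
of $E$ with any Asplund space or any representable weak Asplund space. Moreover,
every locally Lipschitz function on $E$ is G\^{a}teaux differentiable on a dense
set.}
\bigskip

Our method also determines the complexity of the property, within the standard
Borel space of separable Banach spaces.
\bigskip

\noindent \textbf{Proposition D.} \textit{The class of separable Banach spaces
$X$ such that $X^*$ is weak Asplund is $\PB^1_1$-complete.}
\bigskip

Let us describe the proof of Theorem A. Finding a strictly convex dual norm is a
coloring problem. One has to split the segments of $B_{E^*}$ into countably many
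classes, so that no segment lies in the closed convex hull of the midpoints of
its class. We wish to apply D. Lecomte's infinite-dimensional version \cite{Le}
of the Kechris--Solecki--Todor\v{c}evi\'{c} dichotomy \cite{KST}, and this
requires an analytic hypergraph. In the codes of \cite{Do}, however, equality and
convergence are only co-analytic. We overcome this in Section 3 by coding the
means on $\nn$ rather than the functionals they induce. In Section 4 we show that
a coloring yields a norm, while the other alternative of the dichotomy yields a
generically non-differentiable convex function. Section 5 contains the proof of
Theorem B.


\section{Preliminaries}

Banach spaces are real, and subsets of dual spaces carry the weak* topology
unless the norm is mentioned. In particular, $\cconv$ stands for the weak* closed
convex hull. For descriptive set theory we follow \cite{Ke}. We write
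$s\sqsubseteq t$ if the finite sequence $s$ is an initial segment of the finite
or infinite sequence $t$. For $s\in\bt$ we let
$V_s=\{\tau\in\nn^\nn: s\sqsubseteq\tau\}$, and for $r\in\ct$ we let
$[r]=\{\sg\in 2^\nn: r\sqsubseteq\sg\}$.

A continuous convex function is G\^{a}teaux differentiable at a point if and only
if it has a single subgradient there. Hence, if a sum of such functions is
differentiable at a point, then so is each summand.
\bigskip

\noindent \textbf{Fragmentability.} A compact space $K$ is \textit{fragmentable}
if there is a metric on $K$ for which every non-empty subset of $K$ has non-empty
relatively open subsets of arbitrarily small diameter. Consider the game in which
two players choose non-empty subsets
$A_0\supseteq B_0\supseteq A_1\supseteq B_1\supseteq\dots$ of $K$, where $B_n$ is
chosen by the second player and is relatively open in $A_n$. By \cite{KM}, $K$ is
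fragmentable if and only if the second player has a strategy ensuring that
$\bigcap_n B_n$ has at most one point. If $K$ is fragmentable, then so is
$B_{C(K)^*}$ \cite[Theorem 3.1]{Ri1}.

The space $K$ is in \textit{Stegall's class} if every minimal usco map from a
Baire space into $K$ is single-valued on a comeager set. We need only the
following facts (see \cite[Chapters 3 and 5]{Fa}). Fragmentable compacta are in
Stegall's class. Both classes are stable under closed subspaces and finite
products. Every compact space in Stegall's class has a dense completely
metrizable subspace.
\bigskip

\noindent \textbf{Non-Asplund spaces.} Suppose that $E^*$ has a non-empty bounded
subset all of whose weak* slices have norm diameter at least some $\ee>0$. Then
$E$ is not Asplund, that is, it has a separable subspace with non-separable dual
(see \cite[Section I.5]{DGZ}). To this subspace we shall apply the following
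theorem of C. Stegall \cite{St}.
\begin{thm}\label{stegall}
Let $E_0$ be a separable Banach space with non-separable dual. Then there exist a
homeomorphic embedding $\sg\mapsto \psi_\sg$ of $2^\nn$ into $B_{E_0^*}$ and
vectors $y_r\in 2B_{E_0}$ $(r\in\ct)$ such that
$|\psi_\sg(y_r)-\chi_{[r]}(\sg)|\leq 1/8$ for all $\sg$ and $r$.
\end{thm}

\noindent \textbf{Hypergraphs.} Let $Y$ be a Polish space and $H\subseteq Y^\nn$.
A set $B\subseteq Y$ is \textit{$H$-free} if $B^\nn\cap H=\varnothing$. We call
$H$ \textit{colorable} if $Y$ is covered by countably many $H$-free Borel sets.
Let $(s_n)_n$ be the sequence in $\bt$ fixed in \cite{Le}. It satisfies $|s_n|=n$,
and every finite sequence is extended by some $s_n$. The set
\[ \mathbb{G}=\{\tau\in\nn^\nn: s_n\con 0\sqsubseteq\tau
\text{ for infinitely many } n\} \]
is a dense $G_\delta$. The following is Theorem 1.6 of \cite{Le}.
\begin{thm}\label{lecomte}
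If $H\subseteq Y^\nn$ is analytic, then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $H$ is colorable.
\item[(b)] There is a continuous $h:\mathbb{G}\to Y$ such that
$\big(h(s_n\con i\con\tau)\big)_i\in H$ whenever $s_n\con i\con\tau\in\mathbb{G}$
for all $i\in\nn$.
\end{enumerate}
\end{thm}
We shall use the second alternative in the following form.
\begin{cor}\label{hom}
Let $H\subseteq Y^\nn$ be analytic and not colorable, and let $(\kappa_k)_k$ be
Borel maps from $Y$ into a countable discrete space. Then there exist a non-empty
$G_\delta$ set $Z\subseteq\nn^\nn$ and a map $h:Z\to Y$ such that
\begin{enumerate}
\item[(i)] every $\kappa_k\circ h$ is locally constant, and
\item[(ii)] for every open $W\subseteq Z$ and every $z\in W$ there is a sequence
$(z_i)_i$ in $W$ with $z_0=z$ and $\big(h(z_i)\big)_i\in H$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $h$ as in Theorem \ref{lecomte}(b) and a dense $G_\delta$ set
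$G\subseteq\mathbb{G}$ on which all the maps $\kappa_k\circ h$ are continuous. The
homeomorphisms of $\nn^\nn$ which interchange two values of one coordinate
generate a countable group. Let $Z$ be the intersection of the translates of $G$
under this group. It is a dense $G_\delta$, invariant under changing a
coordinate. Given $z\in W$, write $z=s_n\con 0\con\tau$ with $n$ so large that
$Z\cap V_{s_n}\subseteq W$, and put $z_i=s_n\con i\con\tau$.
\end{proof}


\section{Codings of means}

Throughout this section $A$ is a non-empty analytic subset of $[-1,1]^\nn$ which
is \textit{tame}, in the sense that every infinite subset of $\nn$ has an infinite
subset $L$ such that $\big(e(n)\big)_{n\in L}$ converges for every $e\in A$. We
fix a continuous surjection $\tau\mapsto e_\tau$ of $\nn^\nn$ onto $A$.

Let $\mm$ be the compact convex set of all \textit{means}, that is, positive
functionals $\mu\in\ell_\infty^*$ with $\mu(1)=1$. The rational convex
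combinations of the evaluations $\delta_n$ form a countable dense subset
$\mathcal{Q}$ of $\mm$, which we enumerate once and for all. Let $\pp$ be the
Polish space of all sequences $c=(a_j,b_j)_j$ with $a_j\in[-1,1]^\nn$ and
$b_j\in[-1,1]$. For $c\in\pp$ and $k\in\nn$ put
\begin{align*}
\mm(c) & = \{\mu\in\mm: \mu(a_j)=b_j \text{ for all } j\},\\
N_k(c) & = \{\mu\in\mm: |\mu(a_j)-b_j|<2^{-k} \text{ for all } j\leq k\}.
\end{align*}
Each $N_k(c)$ is open and contains $\mm(c)$. If $\mu_k\in N_k(c)$ for all $k$,
then every cluster point of $(\mu_k)_k$ lies in $\mm(c)$. So for every
$S\subseteq\mm$ we have
\begin{equation}\label{meet}
\mm(c)\cap\overline{S}\neq\varnothing \Leftrightarrow
\forall k \ \ N_k(c)\cap S\neq\varnothing.
\end{equation}
Call $c$ \textit{consistent} if $\mm(c)\neq\varnothing$. Applying (\ref{meet}) to
$S=\mathcal{Q}$, we see that consistency is a Borel condition. For consistent $c$
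let $\nu_k(c)$ be the first element of $\mathcal{Q}$ in $N_k(c)$. Otherwise let
$\nu_k(c)=\delta_0$. The maps $\nu_k:\pp\to\mathcal{Q}$ are Borel.

The aim of this section is the following result. It is a counterpart, for means,
of the coding in \cite[Section 3]{Do}, but its proof does not use Debs' theorem.
\begin{prop}\label{codes}
There exists an analytic set $\cc\subseteq\pp$ such that the following hold.
\begin{enumerate}
\item[(1)] Every $c\in\cc$ is consistent, and all members of $\mm(c)$ have the
same restriction to $A$.
\item[(2)] Every $\mu\in\mm$ belongs to $\mm(c)$ for some $c\in\cc$.
\end{enumerate}
\end{prop}
We need a form of J. Bourgain's lemma on small combinations of open sets (see
\cite{GGMS}), and we include its proof. For non-empty $W\subseteq\nn^\nn$ define
$o_W\in\ell_\infty$ by
\[ o_W(n)=\sup\{e_\tau(n)-e_{\tau'}(n):\tau,\tau'\in W\}. \]
\begin{lem}\label{small}
Let $F\subseteq\nn^\nn$ be non-empty and closed, $\mu\in\mm$ and $\ee>0$. Then
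$\mu(o_W)<\ee$ for some non-empty relatively open $W\subseteq F$.
\end{lem}
\begin{proof}
Assume not. We choose integers $n_k$ and non-empty relatively clopen sets
$W_r\subseteq F$ $(r\in\ct)$, starting with $W_\varnothing=F$. Suppose that $W_r$
is defined for $|r|=k$. The mean of $2^{-k}\sum_{|r|=k}o_{W_r}$ is at least
$\ee$, so this sequence exceeds $\ee/2$ at some $n_k$. By continuity there are
$W_{r\con 0},W_{r\con 1}\subseteq W_r$, of diameter at most $2^{-k}$ and not
necessarily disjoint, such that
\[ 2^{-k}\sum_{|r|=k}\Big(\inf_{\tau\in W_{r\con 1}}e_\tau(n_k)-
\sup_{\tau\in W_{r\con 0}}e_\tau(n_k)\Big)>\frac{\ee}{2}. \]
For $\sg\in 2^\nn$ let $\tau(\sg)$ be the only point of $\bigcap_k W_{\sg|k}$, and
put $h_k(\sg)=e_{\tau(\sg)}(n_k)$. The functions $h_k$ are continuous and, for the
usual measure on $2^\nn$,
\[ \int h_k(\sg)\big(2\sg(k)-1\big)\,d\sg>\frac{\ee}{4}. \]
As $A$ is tame, a subsequence of $(h_k)_k$ converges pointwise, and hence in
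$L_2$. This is impossible, since the functions $2\sg(k)-1$ are orthonormal.
\end{proof}
\begin{proof}[Proof of Proposition \ref{codes}]
For an arbitrary set $T\subseteq\bt$ and $t\in T$ define
$p_{T,t},q_{T,t}\in[-1,1]^\nn$ by
\[ p_{T,t}(n)=\sup_{t\sqsubseteq u\in T}\ \inf_{\tau\in V_u}e_\tau(n)
\quad\text{and}\quad
q_{T,t}(n)=\inf_{t\sqsubseteq u\in T}\ \sup_{\tau\in V_u}e_\tau(n). \]
Fix for the moment $\mu\in\mm$ and $\ee>0$. Say that $t\in T$ is \textit{small in}
$T$ if $\mu(p_{T,t})-\mu(q_{T,t})<\ee$. Notice that if $t\in T\subseteq T'$ and
$t$ is small in $T'$, then $t$ is small in $T$.
\bigskip

\noindent \textsc{Claim.} \textit{Every non-empty $T\subseteq\bt$ has an element
which is small in $T$.}
\bigskip

\noindent \textit{Proof of the claim.} Assume not. For every $t\in T$ there is
then an $n$ with $p_{T,t}(n)>q_{T,t}(n)$, and so $t$ has two incomparable
extensions in $T$. Therefore the set $B$ of all $\tau$ with infinitely many
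initial segments in $T$ meets $V_u$ for every $u\in T$. Let $W$ be given by Lemma
\ref{small} for $F=\overline{B}$. A point of $B\cap W$ has an initial segment
$t\in T$ with $F\cap V_t\subseteq W$. Then $V_u$ meets $W$ whenever
$t\sqsubseteq u\in T$. It follows that $p_{T,t}-q_{T,t}\leq o_W$, so $t$ is small
in $T$, a contradiction. \hfill $\lozenge$
\bigskip

For a linear preorder $\preceq$ on $\bt$ put $T_t=\{u: t\preceq u\}$. We call
$\preceq$ a \textit{$(\mu,\ee)$-hierarchy} if, whenever $t\preceq u$,
\[ u \text{ is small in } T_t \Leftrightarrow u\preceq t. \]
Such a preorder exists. Indeed, start with $\bt$, remove at each successor stage
all the elements which are small in the current set, and take intersections at
limit stages. By the claim every element is eventually removed, and we compare
elements by the stage of their removal.

The important point is that \textit{every} $(\mu,\ee)$-hierarchy is well-founded.
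For suppose that $t_0\succ t_1\succ\dots$ and let $T=\bigcup_k T_{t_k}$. Each
$u\in T$ satisfies $u\succ t_k$ for some $k$. So $u$ is not small in $T_{t_k}$,
and hence not small in $T$. This contradicts the claim.

Now let $\cc$ be the set of all consistent $c=(a_j,b_j)_j$ such that for every
$m\in\nn$ there is a linear preorder $\preceq$ on $\bt$ with the following
property. Whenever $t\preceq u$, there are $i,j\in\nn$ with
\[ a_i=p_{T_t,u},\qquad a_j=q_{T_t,u}\qquad\text{and}\qquad
\big(b_i-b_j<2^{-m}\Leftrightarrow u\preceq t\big). \]
This property is Borel in the pair $(c,\preceq)$, so $\cc$ is analytic.

To prove (2), choose a $(\mu,2^{-m})$-hierarchy for every $m$, let $(a_j)_j$
enumerate all the corresponding sequences $p_{T_t,u}$ and $q_{T_t,u}$, and put
$b_j=\mu(a_j)$.

To prove (1), let $c\in\cc$, $\tau\in\nn^\nn$ and $m\in\nn$, and take $\preceq$ as
in the definition of $\cc$. It is a $(\mu,2^{-m})$-hierarchy for any
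$\mu\in\mm(c)$, and so it is well-founded. Let $t$ be $\preceq$-minimal among the
finite initial segments of $\tau$. All these segments belong to $T_t$, so by
continuity
\[ q_{T_t,t}\leq e_\tau\leq p_{T_t,t}. \]
If $i,j$ correspond to the pair $(t,t)$, then for every $\mu\in\mm(c)$ the number
$\mu(e_\tau)$ lies in the interval $[b_j,b_i]$, whose length is less than
$2^{-m}$. As $m$ is arbitrary, (1) follows.
\end{proof}
For $c\in\cc$ we denote by $\phi_c$ the common restriction to $A$ of the members
of $\mm(c)$. All cluster points of $\big(\nu_k(c)\big)_k$ are in $\mm(c)$, and so
\begin{equation}\label{limit}
\phi_c(e)=\lim_k \nu_k(c)(e) \quad\text{for every } c\in\cc \text{ and } e\in A.
\end{equation}
For a pair $v=(c,c')\in\pp\times\pp$ let
\[ S(v)=\Big\{\frac{\mu+\mu'}{2}:\mu\in\mm(c),\ \mu'\in\mm(c')\Big\}. \]
The reason for working with means is the next lemma.
\begin{lem}\label{analytic}
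The set of all $(c,v_1,v_2,\dots)\in\cc\times(\cc\times\cc)^\nn$ such that
$\mm(c)$ meets $\cconv\bigcup_{i\geq 1}S(v_i)$ is analytic.
\end{lem}
\begin{proof}
Write $c=(a_j,b_j)_j$ and $v_i=(c_i,c_i')$. The sets $S(v_i)$ are non-empty and
convex. So, by (\ref{meet}), the condition holds if and only if for every $k$
there exist $l$, convex coefficients $\lambda_1,\dots,\lambda_l$ and numbers
$\beta_{ij},\beta'_{ij}\in[-1,1]$ $(1\leq i\leq l,\ j\leq k)$ such that
\begin{enumerate}
\item[(i)] $\big|\sum_i\lambda_i(\beta_{ij}+\beta'_{ij})/2-b_j\big|<2^{-k}$ for
all $j\leq k$, and
\item[(ii)] for each $i$ there are $\mu\in\mm(c_i)$ and $\mu'\in\mm(c'_i)$ with
$\mu(a_j)=\beta_{ij}$ and $\mu'(a_j)=\beta'_{ij}$ for all $j\leq k$.
\end{enumerate}
Condition (ii) says that $c_i$ and $c_i'$ remain consistent when the pairs
$(a_j,\beta_{ij})_{j\leq k}$, respectively $(a_j,\beta'_{ij})_{j\leq k}$, are put
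in front of them. Hence (i) and (ii) are Borel conditions, and the lemma follows.
\end{proof}


\section{A renorming result}

\subsection{A dichotomy}

We first isolate the obstruction to a strictly convex dual norm.
\begin{defn}
Let $E$ be a Banach space. A kernel in $E^*$ is a family $(f_z,g_z)_{z\in Z}$ of
pairs in $B_{E^*}$, indexed by a non-empty Polish space $Z$, such that, setting
$m_z=(f_z+g_z)/2$, the following hold.
\begin{enumerate}
\item[(K1)] $\inf_z\|f_z-g_z\|>0$.
\item[(K2)] If $W\subseteq Z$ is open and $z\in W$, then
$f_z,g_z\in\cconv\{m_y:y\in W\}$.
\item[(K3)] There are locally constant maps $Z\ni z\mapsto m^k_z\in B_{E^*}$
$(k\in\nn)$ such that $m_z=w^*\text{-}\lim_k m^k_z$ for every $z\in Z$.
\end{enumerate}
\end{defn}
\begin{examp}
Let $E$ be the space of continuous functions on the split interval, and let $Z$
be the set of non-dyadic points of $(0,1)$. Let $f_z$ and $g_z$ be the Dirac
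measures at the right and the left copy of $z$. Then $m_y\to f_z$ as $y$ decreases
to $z$, and $m_y\to g_z$ as $y$ increases to $z$. For $m^k_z$ take the average of
two Dirac measures placed at the endpoints of the dyadic interval of length
$2^{-k}$ containing $z$. This gives a kernel.
\end{examp}
\begin{thm}\label{dich}
Let $E$ be a representable Banach space whose dual ball is sequentially compact.
Then $E$ has an equivalent norm whose dual is strictly convex, or there is a
kernel in $E^*$.
\end{thm}
\begin{proof}
Since a kernel can be rescaled, the statement is isomorphic in nature. So we may
assume that $E$ is an analytic subspace of $\ell_\infty$ and, after doubling the
coordinates, that $e(2n+1)=-e(2n)$ for all $e\in E$ and $n\in\nn$. The set $A=B_E$
is analytic. It is tame by the sequential compactness of $B_{E^*}$, and so Section
3 applies. The restriction map $\mm\to B_{E^*}$ is onto, because its range is
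compact and convex and has support function $\sup_n e(n)=\|e\|$. We regard each
$\phi_c$ as an element of $B_{E^*}$.

Let $Y=\pp\times\pp$. For every rational $\ee>0$ consider the analytic set
\[ D_\ee=\Big\{(c,c')\in\cc\times\cc:\exists\tau\
\limsup_k\big|\nu_k(c)(e_\tau)-\nu_k(c')(e_\tau)\big|>\ee\Big\}. \]
By (\ref{limit}), it consists of the pairs with $\|\phi_c-\phi_{c'}\|>\ee$. Let
$H_\ee$ be the set of all sequences $(v_i)_i\in D_\ee^\nn$ such that, writing
$v_0=(c,c')$,
\[ \text{both } \mm(c) \text{ and } \mm(c') \text{ meet }
\cconv\bigcup_{i\geq 1}S(v_i). \]
By Lemma \ref{analytic}, $H_\ee$ is an analytic subset of $Y^\nn$.
\bigskip

\noindent \textsc{Case 1.} \textit{Some $H_\ee$ is not colorable.} We apply
Corollary \ref{hom} to the maps $\kappa_k(c,c')=\big(\nu_k(c),\nu_k(c')\big)$ and
get $Z$ and $h$. By part (ii) of the corollary, $h(z)=(c_z,c'_z)$ belongs to
$D_\ee$ for all $z\in Z$. Put $f_z=\phi_{c_z}$ and $g_z=\phi_{c'_z}$. Then (K1) is
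clear. The restriction map is continuous and affine, and it sends all of
$S\big(h(y)\big)$ to $m_y$. Hence (K2) follows from part (ii) as well. By part (i)
and (\ref{limit}), the restrictions of $\big(\nu_k(c_z)+\nu_k(c'_z)\big)/2$ to $E$
verify (K3). So there is a kernel in $E^*$.
\bigskip

\noindent \textsc{Case 2.} \textit{Every $H_\ee$ is colorable.} Then
$\bigcup_\ee D_\ee$ is the union of countably many non-empty sets $Y_n$, each of
which is an $H_\ee$-free subset of $D_\ee$ for some $\ee$. Put
\[ C_n=\cconv\bigcup_{v\in Y_n}S(v). \]
If $(c,c')\in Y_n$, then $C_n$ misses $\mm(c)$ or $\mm(c')$. Indeed, by
(\ref{meet}), if $C_n$ met both, then so would the closed convex hull of countably
many of the sets $S(v)$, $v\in Y_n$. This is excluded since $Y_n$ is free.

Let $\mu,\mu'\in\mm$ have different restrictions to $E$. Choose $c,c'\in\cc$ with
$\mu\in\mm(c)$ and $\mu'\in\mm(c')$, and then $n$ with $(c,c')\in Y_n$. We get
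\begin{equation}\label{sep}
\frac{\mu+\mu'}{2}\in C_n \quad\text{and}\quad \{\mu,\mu'\}\not\subseteq C_n.
\end{equation}
The rest is a standard use of distance functions (compare
\cite[Section 2]{OST}). Define
\[ \Theta(\mu)=\sum_n 2^{-n}\,\mathrm{dist}(\mu,C_n) \qquad (\mu\in\mm), \]
the distance being taken in the norm of $\ell_\infty^*$. As each $C_n$ is compact
and convex, $\Theta$ is bounded, convex and lower semi-continuous. By (\ref{sep}),
we have $2\Theta\big((\mu+\mu')/2\big)<\Theta(\mu)+\Theta(\mu')$ whenever
$\mu|_E\neq\mu'|_E$. For $f\in B_{E^*}$ put
\[ \theta(f)=\min\{\Theta(\mu):\mu\in\mm,\ \mu|_E=f\}. \]
The minimum is attained, and therefore $\theta$ is strictly convex. It is also
bounded and lower semi-continuous, its sublevel sets being the images of those of
$\Theta$. The function
\[ \rho(f)=\theta(f)+\theta(-f)-2\theta(0)+\|f\| \]
has the same properties. It is even and vanishes at $0$, and so
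$\|f\|\leq\rho(f)\leq R\|f\|$ on $B_{E^*}$, where $R=\sup\rho$. Hence
$B=\{f\in B_{E^*}:\rho(f)\leq 1/2\}$ is the unit ball of an equivalent dual norm,
and $B\subseteq\frac12 B_{E^*}$. Being bounded and convex, $\rho$ is norm
continuous on the open unit ball. At the midpoint of two distinct elements of $B$
we have $\rho<1/2$, so this midpoint lies in the norm interior of $B$. Thus the
new dual norm is strictly convex.
\end{proof}

\subsection{Kernels and differentiability}

Let us say that a Banach space $E$ has \textit{property} (G) if every non-empty
compact subset of $E^*$ has a relative $G_\delta$ point. This subsection is
devoted to the following result, in which no definability of $E$ is assumed.
\begin{prop}\label{bad}
Suppose that $E$ has property \emph{(G)} and that there is a kernel in $E^*$. Then
there is a continuous sublinear function on $E$ whose points of G\^{a}teaux
differentiability form a meager set.
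\end{prop}
The natural candidate is the support function of $\{m_z:z\in Z\}$. The difficulty
is that its generic subgradients need not be of the form $m_z$. We shall add to it
a term which forces maximizing sequences to converge in $Z$. This term comes from
the next lemma.
\begin{lem}\label{tree}
Suppose that $E$ has property \emph{(G)} and is not Asplund. Then there exist
$\Phi_s\in B_{E^*}$ and $x_s\in 2B_E$ $(s\in\bt)$ such that
\begin{enumerate}
\item[(T1)] $\Phi_s=w^*\text{-}\lim_i\Phi_{s\con i}$ for every $s$, and
\item[(T2)] $|\Phi_u(x_t)-1|\leq 1/8$ if $t\sqsubseteq u$, while
$|\Phi_u(x_t)|\leq 1/8$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E_0\subseteq E$ be a separable subspace with non-separable dual, and let
$\psi_\sg$ and $y_r$ be as in Theorem \ref{stegall}. By the Hahn--Banach theorem
and Zorn's lemma there is a minimal compact set $L\subseteq B_{E^*}$ whose set of
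restrictions to $E_0$ is $\{\psi_\sg:\sg\in 2^\nn\}$. Let $\pi:L\to 2^\nn$ be the
induced continuous surjection. If $U\subseteq L$ is non-empty and relatively open,
then $\pi(L\setminus U)$ is a proper closed subset of $2^\nn$. Hence $U$ contains
$\pi^{-1}([r])$ for some $r$.

We choose recursively $r_s\in\ct$ and points $\Phi_s\in\pi^{-1}([r_s])$ which are
$G_\delta$ in $L$. Once $r_s$ is known, $\Phi_s$ is provided by property (G),
since $\pi^{-1}([r_s])$ is clopen in $L$. Let $r_\varnothing=\varnothing$. Given
$r_s$ and $\Phi_s$, let $(U_i)_i$ be a decreasing base of open neighborhoods of
$\Phi_s$ in $L$, all contained in $\pi^{-1}([r_s])$. By induction on $i$ choose
$r_{s\con i}$ such that
\[ \pi^{-1}([r_{s\con i}])\subseteq U_i\setminus\bigcup_{j<i}
\pi^{-1}([r_{s\con j}]) \quad\text{and}\quad \pi(\Phi_s)\notin[r_{s\con i}]. \]
The first requirement can be met since the set on the right is a neighborhood of
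$\Phi_s$. The second is then achieved by lengthening $r_{s\con i}$.

Property (T1) is clear. By construction, $\pi(\Phi_u)\in[r_t]$ if and only if
$t\sqsubseteq u$. So (T2) holds for $x_t=y_{r_t}$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{bad}]
Let $(f_z,g_z)_{z\in Z}$ be a kernel and $C=\cconv\{m_z:z\in Z\}$. By (K2), $C$
contains every $f_z$ and $g_z$. Hence, if $m_z(x)>\sup_C x-\delta$, then both
$f_z(x)$ and $g_z(x)$ exceed $\sup_C x-2\delta$. By (K1), the diameters of the
weak* slices of $C$ are bounded away from zero. So $E$ is not Asplund, and we may
take $\Phi_s$ and $x_s$ as in Lemma \ref{tree}.

Fix a complete metric on $Z$ and a countable base of non-empty open sets. Define
open sets $W_s$ $(s\in\bt)$ as follows. Put $W_\varnothing=Z$, and let
$(W_{s\con i})_i$ list all the basic sets whose closure is contained in $W_s$,
each of them infinitely many times. We shall show that the continuous sublinear
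function
\[ q(x)=\sup\Big\{\Phi_s(x)+\frac{1}{16}m_z(x): s\in\bt,\ z\in W_s\Big\} \]
is as desired. For $n\geq 1$ let $O_n$ be the set of all $x\in E$ for which there
exist $t\in\bt$, $k\geq n$ and $\nu\in B_{E^*}$ such that
\begin{enumerate}
\item[(a)] $|t|\geq n$, $\mathrm{diam}(W_t)\leq 2^{-n}$ and $m^k_y=\nu$ for all
$y\in W_t$,
\item[(b)] $\Phi_t(x)+\frac{1}{16}\nu(x)>q(x)-2^{-n}$, and
\item[(c)] $\sup\big\{\Phi_u(x)+\frac{1}{16}m_y(x):t\not\sqsubseteq u,\
y\in W_u\big\}<q(x)$.
\end{enumerate}
All the functions of $x$ in (b) and (c) are Lipschitz, so $O_n$ is open.
\bigskip

\noindent \textsc{Claim.} \textit{The set $O_n$ is dense in $E$.}
\bigskip

\noindent \textit{Proof of the claim.} Let $x\in E$ and $0<\delta<2^{-n}$. By the
definition of $q$ and by (K3), there are $s\in\bt$, $z\in W_s$ and $k\geq n$ such
that, with $\nu=m^k_z$,
\begin{equation}\label{near}
\Phi_s(x)+\frac{1}{16}\min\{m_z(x),\nu(x)\}>q(x)-\frac{\delta}{4}.
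\end{equation}
Every sufficiently small basic neighborhood of $z$ equals $W_{s\con i}$ for
infinitely many $i$. So, using (T1) and passing $n$ times to an immediate
successor, we find $t$ such that $z\in W_t$, condition (a) holds, and (\ref{near})
is true with $t$ in place of $s$. Put $x'=x+\delta x_t$. Notice that
$\frac{1}{16}|f(x_t)|\leq 1/8$ for all $f\in B_{E^*}$. Together with (T2), this
gives
\[ \Phi_t(x')+\frac{1}{16}\min\{m_z(x'),\nu(x')\}>
q(x)-\frac{\delta}{4}+\frac{3\delta}{4}=q(x)+\frac{\delta}{2}, \]
as well as $q(x')\leq q(x)+5\delta/4$. Hence (b) holds for $x'$, and
$q(x')>q(x)+\delta/2$. On the other hand, if $t\not\sqsubseteq u$ and $y\in W_u$,
then
\[ \Phi_u(x')+\frac{1}{16}m_y(x')\leq q(x)+\frac{\delta}{4}. \]
So (c) holds too. Thus $x'\in O_n$ and $\|x'-x\|\leq 2\delta$. \hfill $\lozenge$
\bigskip

It remains to show that $q$ is not differentiable at any $x\in\bigcap_n O_n$. Let
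$t_n$, $k_n$ and $\nu_n$ witness that $x\in O_n$. By (c), any two of the $t_n$ have
a common extension, namely the node $u$ of a pair $(u,y)$ which almost realizes
$q(x)$. As $|t_n|\geq n$, the $t_n$ are cofinal in one infinite branch. By (a) and
completeness, there is a point $z\in\bigcap_n W_{t_n}$. Then $\nu_n=m^{k_n}_z$
converges to $m_z$. Let $\Phi$ be a cluster point of $(\Phi_{t_n})_n$. By (b),
\begin{equation}\label{attain}
\Phi(x)+\frac{1}{16}m_z(x)\geq q(x).
\end{equation}
We have $\Phi_{t_n}+\frac{1}{16}m_y\leq q$ on $E$ for every $y\in W_{t_n}$. By
(K2), the same inequality holds with $f_z$ or $g_z$ in place of $m_y$. It follows
that the two distinct functionals $\Phi+\frac{1}{16}f_z$ and
$\Phi+\frac{1}{16}g_z$ are dominated by $q$. By (\ref{attain}), both take the
value $q(x)$ at $x$. So both are subgradients of $q$ at $x$, and the proof is
completed.
\end{proof}

\subsection{The main result}

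The last ingredient is essentially known (see \cite{LP} and
\cite[Chapter 2]{Fa}). Notice that if $q$ is a continuous sublinear function on
$E$, then
\begin{equation}\label{norm}
x\mapsto\|x\|+q(x)+q(-x)
\end{equation}
is an equivalent norm, which can be G\^{a}teaux differentiable only where $q$ is.
\begin{lem}\label{gdelta}
Suppose that every equivalent norm on $E$ has a point of G\^{a}teaux
differentiability. Then $E$ has property \emph{(G)} and $B_{E^*}$ is sequentially
compact.
\end{lem}
\begin{proof}
Let $L\subseteq E^*$ be non-empty and compact. By the above remark, the function
$q(x)=\max_{f\in L}f(x)$ is differentiable at some $x$. The set
$\{f\in L:f(x)=q(x)\}$ is a $G_\delta$ in $L$ and consists of subgradients of $q$
at $x$, so it is a singleton.

Now let $L$ be the set of cluster points of a sequence $(f_n)_n$ in $B_{E^*}$, and
let $f$ be a $G_\delta$ point of $L$. There is a decreasing sequence $(U_k)_k$ of
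closed neighborhoods of $f$ in $B_{E^*}$ with $L\cap\bigcap_k U_k=\{f\}$. Choose
$n_0<n_1<\dots$ with $f_{n_k}\in U_k$. The only cluster point of $(f_{n_k})_k$ is
$f$, so this subsequence converges.
\end{proof}
\begin{proof}[Proof of Theorem A]
The implications (5)$\Rightarrow$(4)$\Rightarrow$(3)$\Rightarrow$(1) are the known
results displayed in (\ref{chain}), and (1)$\Rightarrow$(2) is trivial. Assume
(2). By Lemma \ref{gdelta}, $E$ has property (G) and $B_{E^*}$ is sequentially
compact. If there were a kernel in $E^*$, then Proposition \ref{bad} and formula
(\ref{norm}) would give an equivalent norm which is differentiable only on a
meager set. So there is no kernel, and (5) follows from Theorem \ref{dich}.
\end{proof}
\begin{rem}
(1) If $E=X^*$ with $X$ separable, then the strictly convex norm obtained on
$X^{**}$ is dual to a norm on $X^*$. We do not claim that it is the bidual of a
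norm on $X$.\\
(2) The function of Proposition \ref{bad} may still be differentiable on a dense
set. Our method does not decide on which representable spaces every continuous
convex function is densely G\^{a}teaux differentiable.
\end{rem}

\subsection{Consequences}

\begin{proof}[Proof of Corollary C]
By Theorem A, $E$ has a G\^{a}teaux smooth norm and a fragmentable dual ball. The
first property passes to subspaces. The second is shared by Asplund spaces and
passes to finite products. So the first two assertions follow from (\ref{chain}).
The last one holds in every space with a G\^{a}teaux smooth norm, by a theorem of
Preiss \cite{Pr}.
\end{proof}
For Proposition D we need a parameterized form of Theorem \ref{lecomte}.
\begin{lem}\label{param}
Let $\Gamma$ and $Y$ be Polish spaces and let $H\subseteq\Gamma\times Y^\nn$ be
analytic. Then the set of all $\gamma\in\Gamma$ for which the section $H^\gamma$
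is not colorable is analytic.
\end{lem}
\begin{proof}
With a family $(y_s)_{s\in\bt}$ in $Y$ we associate the partial Borel map
$h(\tau)=\lim_k y_{\tau|k}$. We claim that $H^\gamma$ is not colorable if and only
if there is a family such that, for every $n$ and comeager many $\tau$, the
sequence $\big(h(s_n\con i\con\tau)\big)_i$ is defined and belongs to $H^\gamma$.
This proves the lemma, since category quantifiers preserve analytic sets
\cite[Theorem 29.22]{Ke}.

If $H^\gamma$ is not colorable, then take the map given by Theorem
\ref{lecomte}(b) and choose $y_s$ in the image of $\mathbb{G}\cap V_s$.
Conversely, suppose that the family exists and that $Y$ is covered by countably
many Borel sets. For one of these sets, say $B$, the set $h^{-1}(B)$ is comeager in
some $V_{s_n}$. Then $\big(h(s_n\con i\con\tau)\big)_i\in B^\nn\cap H^\gamma$ for
comeager many $\tau$, and so $B$ is not free.
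\end{proof}
\begin{proof}[Proof of Proposition D]
We work in the standard Borel space of closed subspaces of $C(2^\nn)$ (see
\cite{Bo}). There are Borel maps $X\mapsto d_n(X)$ such that $\big(d_n(X)\big)_n$
is a dense sequence in $B_X$ and $d_{2n+1}(X)=-d_{2n}(X)$. The compact set
\[ A_X=\big\{\big(x^*(d_n(X))\big)_n: x^*\in B_{X^*}\big\}\subseteq[-1,1]^\nn \]
is the unit ball of an isometric copy of $X^*$ in $\ell_\infty$. A sequence $e$
belongs to $A_X$ if and only if
$|\sum_n\lambda_ne(n)|\leq\|\sum_n\lambda_nd_n(X)\|$ for all finitely supported
rational $(\lambda_n)_n$. Hence $X\mapsto A_X$ is a Borel map into the hyperspace
of $[-1,1]^\nn$ \cite[Theorem 28.8]{Ke}.

Let $\Gamma$ be the Polish space of continuous maps $\gamma:2^\nn\to[-1,1]^\nn$.
For $\gamma\in\Gamma$ put $e_\tau=\gamma(\tau \bmod 2)$. The definitions of $\cc$,
$D_\ee$ and $H_\ee$ make sense for this map, whether or not its range is tame, and
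they are analytic jointly in $\gamma$ and the other variables. Write
$H^\gamma_\ee$ for the resulting hypergraph. We claim that $X^*$ is not weak
Asplund if and only if
\[ \ell_1 \text{ embeds into } X \quad\text{or}\quad \exists\gamma\ \exists\ee\
\big(\gamma(2^\nn)=A_X \text{ and } H^\gamma_\ee\text{ is not colorable}\big). \]
If $X$ contains $\ell_1$, then $B_{X^{**}}$ is not sequentially compact, and $X^*$
is not weak Asplund by Lemma \ref{gdelta}. Otherwise $A_X$ is tame, by Rosenthal's
theorem \cite{Ro1}. Let $\gamma$ be any map with range $A_X$. If all
$H^\gamma_\ee$ are colorable, then $X^*$ is weak Asplund by Case 2 in the proof of
Theorem \ref{dich}. If one of them is not, then Case 1 gives a kernel, and $X^*$ is
not weak Asplund by Lemma \ref{gdelta} and Proposition \ref{bad}. This proves the
claim. By Lemma \ref{param}, the class in question is $\PB^1_1$.

Finally, there is a Borel map assigning to every tree on $\nn$ a separable Banach
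space which is reflexive if the tree is well-founded and contains $\ell_1$
otherwise (see \cite{Bo}). This map reduces the set of well-founded trees to our
class.
\end{proof}


\section{On the fragmentability of separable Rosenthal compacta}

In this section we prove Theorem B. Apart from Theorem A, what is needed is the
following proposition. Its proof follows the scheme of Section 4, with
ultrafilters in place of means.
\begin{prop}\label{top}
Let $\kk$ be a separable Rosenthal compact. If $\kk$ is not fragmentable, then some
non-empty closed subset of $\kk\times 2^\nn$ has no dense completely metrizable
subspace.
\end{prop}
\begin{proof}
Let $(d_n)_n$ be a dense sequence in $\kk$ and put
\[ A=\big\{\big(x(d_n)\big)_n: x\in B_{C(\kk)}\big\}. \]
This set is analytic \cite{Go}, and it is tame because $\kk$ is sequentially
compact \cite{Ro2}. We use the notation of Section 3. We identify $\beta\nn$ with
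the closure of $\{\delta_n:n\in\nn\}$ in $\mm$, and we let $\pi:\beta\nn\to\kk$ be
the continuous surjection with $\pi(\delta_n)=d_n$.

For $c\in\pp$ put $U(c)=\mm(c)\cap\beta\nn$. By (\ref{meet}), $U(c)$ is non-empty
if and only if each $N_k(c)$ contains some $\delta_n$, which is a Borel condition.
Let $n_k(c)$ be the least such $n$, or $0$ if there is none. If $c\in\cc$ and
$U(c)\neq\varnothing$, then by Proposition \ref{codes}(1) the map $\pi$ takes a
single value $f_c$ on $U(c)$, and $d_{n_k(c)}\to f_c$. By (\ref{limit}), the set
\[ D=\{(c,c')\in\cc\times\cc: U(c)\neq\varnothing,\ U(c')\neq\varnothing
\text{ and } f_c\neq f_{c'}\} \]
is analytic. Let $H$ consist of all sequences $(c_i,c'_i)_i\in D^\nn$ such that
\[ \text{both } U(c_0)^2 \text{ and } U(c_0')^2 \text{ meet the closure of }
\bigcup_{i\geq 1}U(c_i)\times U(c_i'). \]
As in (\ref{meet}), $U(c)^2$ meets the closure of a set $S\subseteq(\beta\nn)^2$ if
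and only if $S$ meets $N_k(c)^2$ for every $k$. Moreover, for $c=(a_j,b_j)_j$, the
set $U(c_i)$ meets $N_k(c)$ if and only if there are $\beta_j$ with
$|\beta_j-b_j|<2^{-k}$ $(j\leq k)$ such that $U(\tilde{c})\neq\varnothing$, where
$\tilde{c}$ is obtained by putting $(a_j,\beta_j)_{j\leq k}$ in front of $c_i$. It
follows that $H$ is analytic.
\bigskip

\noindent \textsc{Claim.} \textit{If $H$ is colorable, then $\kk$ is
fragmentable.}
\bigskip

\noindent \textit{Proof of the claim.} Write $D=\bigcup_n Y_n$ with each $Y_n$
being $H$-free. Let $R_n$ be the closure of the union of the sets
$U(c)\times U(c')$, $(c,c')\in Y_n$. If $(c,c')\in Y_n$, then $R_n$ misses $U(c)^2$
or $U(c')^2$, since otherwise countably many members of $Y_n$ would already witness
that it meets both. By Proposition \ref{codes}(2), for all $\mu,\mu'\in\beta\nn$
with $\pi(\mu)\neq\pi(\mu')$ there is therefore an $n$ such that
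\begin{equation}\label{sep2}
(\mu,\mu')\in R_n \quad\text{and}\quad
\{(\mu,\mu),(\mu',\mu')\}\not\subseteq R_n.
\end{equation}
We describe a strategy for the second player in the game of Section 2. Along with
the sets $B_n$, this player chooses closed sets
$\beta\nn=L_{-1}\supseteq L_0\supseteq L_1\supseteq\dots$ with
$B_n\subseteq\pi(L_n)$. Given $A_n$, let $M_n$ be a minimal closed subset of
$L_{n-1}$ with $\pi(M_n)=\overline{A_n}$. If $(\mu,\mu)\in R_n$ for all
$\mu\in M_n$, then put $L_n=M_n$ and $B_n=A_n$. Otherwise there is a clopen set
$V\subseteq\beta\nn$ which meets $M_n$ and satisfies $V^2\cap R_n=\varnothing$. In
this case put
\[ L_n=M_n\cap V \quad\text{and}\quad B_n=A_n\setminus\pi(M_n\setminus V). \]
By minimality, $\pi(M_n\setminus V)$ is a proper closed subset of
$\overline{A_n}$. So $B_n$ is non-empty and relatively open in $A_n$, and clearly
$B_n\subseteq\pi(L_n)$.

Suppose that $\bigcap_n B_n$ contains two distinct points. By compactness they have
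preimages $\mu,\mu'\in\bigcap_n L_n$. Take $n$ as in (\ref{sep2}). Since
$\mu,\mu'\in M_n$, the second case occurred at step $n$. Hence
$L_n^2\cap R_n=\varnothing$, which contradicts $(\mu,\mu')\in R_n$.
\hfill $\lozenge$
\bigskip

Thus $H$ is not colorable. We apply Corollary \ref{hom} to the maps
$\kappa_k(c,c')=\big(n_k(c),n_k(c')\big)$. We get a non-empty Polish space $Z$,
which we may regard as a subspace of $2^\nn$, and points $f_z\neq g_z$ of $\kk$
$(z\in Z)$ with the following properties.
\begin{enumerate}
\item[(P1)] If $W\subseteq Z$ is open and $z\in W$, then $(f_z,f_z)$ and
$(g_z,g_z)$ are in the closure of $\{(f_y,g_y):y\in W\}$.
\item[(P2)] There are locally constant maps $z\mapsto(f^k_z,g^k_z)\in\kk^2$ with
$f^k_z\to f_z$ and $g^k_z\to g_z$ for every $z\in Z$.
\end{enumerate}
Put $P_z=\{(f_z,z),(g_z,z)\}$, and let $L$ be the closure of $\bigcup_z P_z$ in
$\kk\times 2^\nn$. By (P1), every non-empty open subset of $L$ contains some $P_z$.
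Assume, towards a contradiction, that $L$ has a dense completely metrizable
subspace $G$. Fix complete metrics on $G$ and on $Z$.

We construct non-empty open sets $O_n\supseteq O'_n$ in $L$, continuous functions
$x_n:\kk\to[0,1]$, clopen sets $J_n\subseteq 2^\nn$ and integers $k_n\geq n$,
starting from $O'_{-1}=L$ and $J_{-1}=2^\nn$. At step $n$ choose
$O_n\subseteq O'_{n-1}$ with $\mathrm{diam}(O_n\cap G)\leq 2^{-n}$, and then $z_n$
with $P_{z_n}\subseteq O_n$. Next choose $x_n$, equal to $1$ at $f_{z_n}$ and at
$g_{z_n}$, and a clopen neighborhood $J_n\subseteq J_{n-1}$ of $z_n$ such that
\begin{equation}\label{box}
L\cap\big(\{x_n>0\}\times J_n\big)\subseteq O_n.
\end{equation}
The sets $O'_j$ $(j<n)$, defined below, ensure that $x_0,\dots,x_n$ all exceed
$1/2$ at $f_{z_n}$ and $g_{z_n}$. By (P2), after shrinking $J_n$, we may assume
that $\mathrm{diam}(J_n\cap Z)\leq 2^{-n}$ and that for some $k_n\geq n$
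\begin{equation}\label{half}
x_j(f^{k_n}_y)>1/2 \ \text{ and } \ x_j(g^{k_n}_y)>1/2 \quad
\text{for all } j\leq n \text{ and } y\in J_n\cap Z.
\end{equation}
We finish the step by setting $O'_n=L\cap\big(\{x_n>1/2\}\times J_n\big)$.

By completeness there is a point $z\in Z\cap\bigcap_n J_n$. By (\ref{half}) and
(P2), every $x_j$ is at least $1/2$ at $f_z$ and at $g_z$. So, by (\ref{box}), both
points of $P_z$ belong to $\bigcap_n O_n$. On the other hand, the sets $O_n\cap G$
shrink to a point $p\in G$. Every closed neighborhood of $p$ in $L$ contains
$O_n\cap G$ for large $n$, and hence contains $O_n$, as $G$ is dense. Therefore
$\bigcap_n O_n\subseteq\{p\}$, a contradiction.
\end{proof}
\begin{proof}[Proof of Theorem B]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) follow from the facts recalled
in Section 2, and (1)$\Rightarrow$(3) is Proposition \ref{top}. The space $\kk$
embeds into $B_{C(\kk)^*}$. So, by Ribarska's theorem, (3) is equivalent to the
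fragmentability of $B_{C(\kk)^*}$. Since $C(\kk)$ is representable, Theorem A shows
that the latter is equivalent to each of (4), (5) and (6).
\end{proof}


\end{document}
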